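\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prp}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{rem}[df]{Remark}
\newtheorem*{intt}{Theorem}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}

\begin{document}
\begin{center}
\Large{Blurred magnitude homology of Riemannian manifolds and the cut locus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the magnitude homology of every closed Riemannian manifold over short windows of lengths: it is the compactly supported cohomology of the spaces of chains of consecutive cut points. For Blaschke manifolds, and for $\CAT(\kappa)$ spaces of diameter $\pi/\sqrt{\kappa}$, we determine the homotopy type of the length-filtered nerve at every scale. It is an iterated join of the space with itself, so the round sphere $\mathbb{S}^m$ gives $\mathbb{S}^m,\mathbb{S}^{2m+1},\mathbb{S}^{3m+2},\dots$ in turn. On an arbitrary closed manifold the nerve changes only at lengths of stationary geodesic nets. Classes of degree two force closed geodesics, and suitable closed geodesics produce classes whose degree records their Morse index.
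\end{abstract}

\section{Introduction}

Magnitude is a numerical invariant of metric spaces due to Leinster (\cite{L}). Hepworth--Willerton and Leinster--Shulman (\cite{HW}, \cite{LS}) refined it to the magnitude homology $MH^l_n(X)$, which is built from the tuples $(x_0,\dots,x_n)$ of total length exactly $l$.

Its relation to geometry has been studied by Kaneta--Yoshinaga (\cite{KY}) and Asao (\cite{A1}), and more recently in \cite{AW} and \cite{MNST}. Asao proved that it vanishes in positive degrees for a geodesic $\CAT(\kappa)$ space when $l<\pi/\sqrt\kappa$. Guided by the relation between Hochschild homology and loop spaces, he also studied its connection with closed geodesics. Gomi (\cite{Go}) computed it for complete Riemannian manifolds. For $l>0$ the odd groups vanish, and $MH^l_{2k}$ is free on the chains $(x_0,\dots,x_k)$ of length $l$ equipped, at each step, with a minimal geodesic other than a fixed reference one.

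Gomi's groups treat these chains as a bare set. They are often uncountable, all unit spheres have isomorphic groups, and two minimal geodesics with common ends give a class whether or not they close up smoothly. Leinster--Shulman asked for a version which notices approximate equalities of length. This is the {\it blurred magnitude homology} (\cite{O}), the persistent homology of the simplicial sets $N^l(X)$ of tuples of length $<l$. It determines the magnitude of a finite space (\cite{GH}), and it is Gromov--Hausdorff stable (\cite{IX}). Hence for a manifold it describes the limit of the barcodes of finite samples and approximating graphs. To our knowledge it has been computed for manifolds only at small scales: Ivanov--Xu (\cite{IX}) proved that $N^l(M)\simeq M$ for small $l$, and found the first scale at which this fails for the circle.

This article treats all scales. We put
\[
MH^{[l,l')}_n(X)=H_n(N^{l'}(X),N^l(X)),
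\]
which is magnitude homology with ``length $l$'' relaxed to ``length in $[l,l')$''. For a closed Riemannian manifold $M$, let $\Cut_k^{[l,l')}$ be the space of chains $(x_0,\dots,x_k)$ of length in $[l,l')$ in which each $x_i$ is a cut point of $x_{i-1}$. Our main result is Theorem \ref{main}. It needs no hypothesis on the curvature or on the regularity of the cut locus.

\begin{intt}
Let $M$ be a closed connected Riemannian manifold of dimension $m$. For every $\Lambda>0$ there is $\delta>0$ such that
\[
MH^{[l,l')}_n(M)\cong\bigoplus_{k\geq1}H_c^{(m+1)k+m-n}\big(\Cut_k^{[l,l')};\Ocal\big)
\]
whenever $0<l<l'\leq\Lambda$ and $l'-l\leq\delta$. Here $\Ocal$ is the orientation sheaf of $M^{k+1}$.
\end{intt}

For a wide window, the right hand side is the first page of a spectral sequence converging to the left hand side. We do not determine its differentials in general. We deduce a sharp vanishing range and a sharp lower bound for the total rank (Corollaries \ref{range} and \ref{growth}).

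In an important class of examples we obtain the whole homotopy type. A {\it Blaschke manifold} is a closed manifold whose injectivity radius equals its diameter. The round spheres and the standard projective spaces are examples. The following is contained in Theorem \ref{join}.

\begin{intt}
Let $X$ be a Blaschke manifold of diameter $r$, or a geodesic $\CAT(\kappa)$ space of diameter $r=\pi/\sqrt\kappa$. If $kr<l\leq(k+1)r$, then $N^l(X)$ is weakly equivalent to the join of $k+1$ copies of $X$. In particular $N^l(\mathbb{S}^m)\simeq\mathbb{S}^{(m+1)k+m}$ for $k\pi<l\leq(k+1)\pi$.
\end{intt}

For $m=1$ these are the odd spheres which Adamaszek--Adams (\cite{AA}) found in the Vietoris--Rips filtration of the circle.

Finally we identify the geometry behind the non-trivial groups. A {\it geodesic circle} is an isometrically embedded circle; this is the notion of closed geodesic in \cite{A1}. A {\it balanced chain} is a certain weighted stationary geodesic net, see Definition \ref{bal}. The following collects Theorems \ref{morse}, \ref{two} and \ref{index}.

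\begin{intt}
Let $M$ be a closed connected Riemannian manifold.
\begin{itemize}
\item[(1)] If no balanced chain has length in $[l,l')$, then $N^l(M)\to N^{l'}(M)$ is a homotopy equivalence.
\item[(2)] If $MH^{[l,l')}_2(M)\neq0$, then $M$ contains a geodesic circle of length $2r$ with $r\in[l,l')$.
\item[(3)] A regular geodesic circle of length $2r$ and Morse index $\nu$ gives non-zero mod $2$ classes of degrees $\nu+2$ and $\nu+3$ in all sufficiently small windows $[r-\epsilon,r+\epsilon)$.
\end{itemize}
\end{intt}

Several ingredients have precedents. Proposition \ref{model} is analogous to Gillespie's comparison of Vietoris complexes with their thickenings (\cite{Gi}). Part (1) above uses critical point theory for distance functions in the manner of Grove--Shiohama (\cite{GS}), and related nets appear in \cite{NR}. The minimizing argument for (2) follows the one used for fundamental groups by Sormani--Wei and Virk (\cite{SW}, \cite{V}).

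Sections 2 and 3 fix notation and list the known facts that we use. In section 4 we put a topology on the nerve and prove the join theorem. In section 5 we prove the main theorem. Section 6 deals with geodesic nets and closed geodesics.

\section{Preliminary on metric geometry}

A point $y$ of a metric space is {\it between} $x$ and $z$ if $d(x,y)+d(y,z)=d(x,z)$. We put $D_\kappa=\pi/\sqrt\kappa$ for $\kappa>0$ and $D_\kappa=\infty$ for $\kappa\leq0$.

\begin{df}
An open set $U\subset X\times X$ containing the diagonal is a {\it geodesic domain} if there is a continuous map $\gamma\colon U\times[0,1]\to X$ such that $t\mapsto\gamma(x,y,t)$ is a minimal geodesic of constant speed from $x$ to $y$, and $(x,\gamma(x,y,t))\in U$ for all $t$.
\end{df}

\begin{ex}[\cite{BH} Proposition II.1.4]\label{catdom}
In a geodesic $\CAT(\kappa)$ space, $\{d<D_\kappa\}$ is a geodesic domain.
\end{ex}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $m\geq1$.

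\begin{df}
A point $y\in M$ is a {\it cut point} of $x$ if there is no $z\neq y$ such that $y$ is between $x$ and $z$. We write $\Cut\subset M\times M$ for the set of such pairs $(x,y)$.
\end{df}

This agrees with the usual definition. We use the following classical facts.

\begin{prp}[\cite{dC} Chapter 13]\label{cutfacts}
\begin{itemize}
\item[(1)] The set $\Cut$ is compact and symmetric. The minimum of $d$ on it is the injectivity radius $\iota_M>0$. The cut locus of each point is nowhere dense.
\item[(2)] We have $(x,y)\in\Cut$ if and only if $x$ and $y$ are joined by two minimal geodesics or are conjugate along one.
\item[(3)] The complement of $\Cut$ and the set $\{d<\iota_M\}$ are geodesic domains.
\item[(4)] (Klingenberg) If $(x,y)\in\Cut$, $d(x,y)=\iota_M$, and $x,y$ are conjugate along no minimal geodesic, then exactly two minimal geodesics join them, and they reach $y$ from opposite directions.
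\end{itemize}
\end{prp}

We write $H_c^*$ for sheaf cohomology with compact supports. Coefficients lie in an arbitrary commutative ring unless we specify them.

\begin{prp}[Duality, \cite{Br} V.9]\label{dual}
Let $B$ be a manifold of dimension $N$ with orientation sheaf $\Ocal$, and let $P\subset B$ be closed. Then $H_j(B,B\setminus P)\cong H_c^{N-j}(P;\Ocal)$.
\end{prp}

\section{Preliminary on magnitude homology}

\begin{df}
A {\it $k$-chain} of a metric space $X$ is a tuple $x=(x_0,\dots,x_k)$. Its {\it $i$-th step} is $(x_{i-1},x_i)$, and its {\it length} is $|x|=\sum_{i=1}^kd(x_{i-1},x_i)$. It is {\it proper} if $x_{i-1}\neq x_i$ for all $i$. For $0<l\leq\infty$ we put
\[
A_k^l=\{x\in X^{k+1}\mid |x|<l\}.
\]
The {\it nerve} $N^l(X)$ is the simplicial set whose set of $k$-simplices is $A^l_k$. Its faces $\partial_i$ delete an entry and its degeneracies repeat one.
\end{df}

If $N^{\leq l}(X)$ is defined with $|x|\leq l$ instead, then $MH^l_n(X)=H_n(N^{\leq l}(X),N^l(X))$; see \cite{IX}.

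\begin{df}
For $0<l<l'$ we define $MH^{[l,l')}_n(X)=H_n(N^{l'}(X),N^l(X))$.
\end{df}

This is the homology of the complex spanned by the proper chains of length in $[l,l')$, in which a face counts as zero when it is improper or shorter than $l$. For graphs, such relative groups underlie the magnitude-path spectral sequence of \cite{A2}.

We regard a bisimplicial set $S$ as a simplicial object $k\mapsto S_k$ in simplicial sets, and write $L_k\subset S_k$ for the union of the images of the degeneracies $S_{k-1}\to S_k$. The following facts are standard. See \cite{Lu} \S A.3 for (1), \cite{GJ} Chapter IV for (2) and (3), and \cite{Lu} Lemma 1.2.4.17 for the cofinality which gives (4).

\begin{prp}\label{simp}
\begin{itemize}
\item[(1)] Given an open cover of a space $A$, the singular simplices lying in some member of the cover form a subcomplex of $\Sing A$ whose inclusion is a weak equivalence.
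\item[(2)] A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals. The homology of $\diag S$ is the total homology of the double complex $C_q(S_k,L_k)$.
\item[(3)] $\diag S$ is the union of skeleta $F_0=S_0\subset F_1\subset\cdots$, where $F_k$ is obtained from $F_{k-1}$ by attaching $S_k\times\Delta^k$ along $(S_k\times\partial\Delta^k)\cup(L_k\times\Delta^k)$.
\item[(4)] $F_k$ is the homotopy colimit of the diagram of face maps $T\mapsto S_{|T|-1}$, indexed by the non-empty subsets $T\subset\{0,\dots,k\}$.
\end{itemize}
\end{prp}

\section{Blurred magnitude homology of $\CAT(\kappa)$ spaces}

The definition of $N^l(X)$ treats $A^l_k$ as a set. We first show that we may give it its topology as an open subset of $X^{k+1}$. Let $S^l$ be the bisimplicial set $k\mapsto\Sing A^l_k$, with degenerate parts $L^l_k$, and put $Y^l=\diag S^l$. A $q$-simplex of $Y^l$ is a tuple $\sigma=(\sigma_0,\dots,\sigma_q)$ of maps $\Delta^q\to X$ with $|\sigma(t)|<l$ for all $t$. The tuples of constant maps form a copy of $N^l=N^l(X)$.

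\begin{prp}\label{model}
For every metric space $X$, the inclusion $N^l\to Y^l$ is a weak equivalence.
\end{prp}

\begin{proof}
Let $e_0,\dots,e_q$ be the vertices of $\Delta^q$. For a $q$-simplex $\sigma$ of $Y^\infty$ and a monotone map $\alpha\colon[q]\to[1]$, put
\[
H(\sigma,\alpha)_i=\begin{cases}\sigma_i&\alpha(i)=0,\\ \text{the constant map at }\sigma_i(e_i)&\alpha(i)=1.\end{cases}
\]
A monotone map $\theta\colon[p]\to[q]$ acts by $(\theta^*\sigma)_i=\sigma_{\theta(i)}\circ\theta_*$, so $H$ is a simplicial map $Y^\infty\times\Delta^1\to Y^\infty$. It is a homotopy from the identity to a map into $N^\infty$, and it is stationary on $N^\infty$.

Let $Y^{r,\epsilon}\subset Y^r$ consist of the simplices for which every $\sigma_i$ has image of diameter $<\epsilon$. It contains $N^r$, and its inclusion is a weak equivalence by Proposition \ref{simp} (1) and (2). For a $q$-simplex $\sigma$ of $Y^{r,\epsilon}$, the chains $H(\sigma,\alpha)(t)$ and $\sigma(t)$ differ by less than $\epsilon$ in each entry. Hence $H(\sigma,\alpha)\in Y^{r+2q\epsilon}$.

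The two simplicial sets $N^l$ and $Y^l$ have the same vertices. Consider a map $(D^j,\partial D^j)\to(|Y^l|,|N^l|)$ with $j\geq1$. By compactness it lands in $(|Y^r|,|N^r|)$ for some $r<l$. Choose $\epsilon$ with $r+2(j+1)\epsilon\leq l$. After a homotopy of pairs, the map lands in the $j$-skeleton of $Y^{r,\epsilon}$. The product of this skeleton with $\Delta^1$ has dimension at most $j+1$, so $H$ sends it into $Y^l$. Thus $H$ deforms the map into $|N^l|$ relative to the boundary, and all relative homotopy groups vanish.
\end{proof}

The next lemma says that a chain with a step in a geodesic domain is as good as degenerate.

\begin{lem}\label{collapse}
Let $U$ be a geodesic domain in $X$ and let $k\geq1$. Let $O^l_k\subset A^l_k$ be the open set of chains having at least one step in $U$. Then $L^l_k\to\Sing O^l_k$ is a weak equivalence.
\end{lem}

\begin{proof}
For a non-empty $I\subset\{1,\dots,k\}$, let $U_I\subset A^l_k$ be the set of chains whose $i$-th step lies in $U$ for all $i\in I$. Let $D_I\subset U_I$ be the set of chains with $x_{i-1}=x_i$ for all $i\in I$. We claim that $U_I$ deformation retracts onto $D_I$.

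We collapse the steps $i\in I$ one at a time, from the largest to the smallest. Suppose that those larger than $i$ are collapsed, and let $j\geq i$ be maximal with $i,i+1,\dots,j\in I$. Then $x_i=\dots=x_j$. Move these points together to $\gamma(x_{i-1},x_i,1-t)$. Step $i$ stays in $U$, and steps $i+1,\dots,j$ stay collapsed. The only other step affected is step $j+1$, if it exists. Its index is not in $I$, and it grows by at most the amount by which step $i$ shrinks. So the deformation stays in $U_I$, and it fixes the chains with $x_{i-1}=x_i$. This proves the claim.

By induction on the number of sets and the gluing lemma, the inclusion
\[
L^l_k=\bigcup_i\Sing D_{\{i\}}\longrightarrow\bigcup_i\Sing U_{\{i\}}
\]
is a weak equivalence. Proposition \ref{simp} (1) completes the proof.
\end{proof}

\begin{thm}\label{join}
Let $X$ be a non-empty metric space in which $\{d<r\}$ is a geodesic domain.
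\begin{itemize}
\item[(1)] For $0<l\leq r$, the nerve $N^l(X)$ is weakly equivalent to $X$, compatibly with the inclusions between nerves.
\item[(2)] Suppose that $\diam X\leq r<\infty$. For $k\geq0$ and $kr<l\leq(k+1)r$, the nerve $N^l(X)$ is weakly equivalent to the join $X^{*(k+1)}$ of $k+1$ copies of $X$. The inclusion $N^l(X)\to N^{l'}(X)$ is a homotopy equivalence if $l'\leq(k+1)r$, and is null-homotopic otherwise.
\end{itemize}
\end{thm}

\begin{proof}
Let $l\leq(k+1)r$ and $j>k$. Every chain in $A^l_j$ has a step shorter than $r$, so $L^l_j\to S^l_j$ is a weak equivalence by Lemma \ref{collapse}. By Proposition \ref{simp} (3), the inclusion $F_k\to Y^l$ is a weak equivalence. For $k=0$ we have $F_0=\Sing X$, which gives (1) by Proposition \ref{model}.

In the situation of (2), we have $A^l_j=X^{j+1}$ for all $j\leq k$. Hence $F_k$ is also the $k$-th skeleton of $Y^\infty$. By Proposition \ref{simp} (4), it is the homotopy colimit of the projections among the spaces $X^T$, which is the join. It does not depend on $l\in(kr,(k+1)r]$. If $l'>(k+1)r$, then $Y^{l'}$ contains the $(k+1)$-st skeleton of $Y^\infty$. In that skeleton $F_k$ is coned off by $(x_0,\dots,x_j)\mapsto(p,x_0,\dots,x_j)$, for any point $p$.
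\end{proof}

By Example \ref{catdom} we obtain the blurred form of Asao's vanishing theorem.

\begin{cor}\label{catvanish}
If $X$ is a geodesic $\CAT(\kappa)$ space, then $MH^{[l,l')}_*(X)=0$ for $0<l<l'\leq D_\kappa$.
\end{cor}

\begin{ex}
Theorem \ref{join} (2) applies to Blaschke manifolds by Proposition \ref{cutfacts} (3), and to spherical buildings, which are $\CAT(1)$ of diameter $\pi$. For the unit sphere and its projective quotient we get
\begin{align*}
N^l(\mathbb{S}^m)&\simeq\mathbb{S}^{(m+1)k+m}&&\text{for }k\pi<l\leq(k+1)\pi,\\
N^l(\mathbb{RP}^m)&\simeq(\mathbb{RP}^m)^{*(k+1)}&&\text{for }k\pi/2<l\leq(k+1)\pi/2.
\end{align*}
Over a field, the reduced barcode of a Blaschke manifold $M$ of diameter $r$ consists of the intervals $(kr,(k+1)r]$ for $k\geq0$. The $k$-th of them carries $\widetilde H_*(M)^{\otimes(k+1)}$, shifted up by $k$.
\end{ex}

\begin{rem}
For a finite space, the magnitude is the sum of $(-1)^n(q^a-q^b)$ over the bars from $a$ to $b$ in degree $n$ (\cite{GH}). For a Blaschke manifold of Euler characteristic $\chi$, the same formal sum equals $\chi/(1+(\chi-1)q^r)$. For an even-dimensional unit sphere and $q=e^{-t}$ this is $2/(1+e^{-\pi t})$, the non-polynomial factor in Willerton's formula for the magnitude of the sphere of radius $t$ (\cite{W}).
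\end{rem}

\section{The cut locus computes magnitude homology of Riemannian manifolds}

Let $\Cut_k\subset M^{k+1}$ be the compact set of chains all of whose steps lie in $\Cut$, and put
\[
\Cut_k^{[l,l')}=\{x\in\Cut_k\mid l\leq|x|<l'\}.
\]
Every $x\in\Cut_k$ satisfies $k\iota_M\leq|x|\leq k\,\diam M$.

\begin{prp}\label{ss}
For all $0<l<l'$ there is a first quadrant spectral sequence converging to $MH^{[l,l')}_{k+j}(M)$, with $E^1_{0,j}=0$ and, for $k\geq1$,
\[
E^1_{k,j}\cong H_j\big(A^{l'}_k,\,A^l_k\cup(A^{l'}_k\setminus\Cut_k)\big)\cong H_c^{m(k+1)-j}\big(\Cut_k^{[l,l')};\Ocal\big).
\]
\end{prp}

\begin{proof}
By Propositions \ref{model} and \ref{simp} (2), $MH^{[l,l')}_*(M)$ is the total homology of the double complex
\[
C_{k,q}=C_q(S^{l'}_k,\,S^l_k\cup L^{l'}_k).
\]
Filter it by $k$. The column $k=0$ vanishes because $A^l_0=A^{l'}_0=M$. For $k\geq1$, apply Lemma \ref{collapse} to the complement of $\Cut$. The inclusions
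\[
L^{l'}_k\to\Sing(A^{l'}_k\setminus\Cut_k),\qquad S^l_k\cap L^{l'}_k=L^l_k\to\Sing(A^l_k\setminus\Cut_k)
\]
are weak equivalences. By the gluing lemma and Proposition \ref{simp} (1), so is the inclusion of $S^l_k\cup L^{l'}_k$ in $\Sing(A^l_k\cup(A^{l'}_k\setminus\Cut_k))$. This gives the first isomorphism. The second is Proposition \ref{dual} for the closed subset $\Cut_k^{[l,l')}$ of the manifold $A^{l'}_k$.
\end{proof}

We will show that this spectral sequence degenerates for short windows. The idea is to represent every class by chains close to $\Cut_k$, where deleting any point lowers the length by a definite amount.

\begin{df}
A $k$-chain $y$ is a {\it retreat} of a $k$-chain $x$ if $y_0=x_0$ and $y_i$ is between $x_{i-1}$ and $x_i$ for $1\leq i\leq k$. Its {\it size} is $\max_id(x_i,y_i)$.
\end{df}

\begin{lem}\label{retreat}
Let $y$ be a retreat of $x$ in $M$.
\begin{itemize}
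\item[(1)] $|y|\leq|x|$.
\item[(2)] If $y\neq x$ and $x\in\Cut_k$, then $|y|<|x|$.
\item[(3)] If $y\neq x$, then $y\notin\Cut_k$.
\end{itemize}
\end{lem}

\begin{proof}
The triangle inequality gives
\[
|y|\leq\sum_{i=1}^k\big(d(y_{i-1},x_{i-1})+d(x_{i-1},y_i)\big)=|x|-d(y_k,x_k),
\]
which proves (1). For (2), take the largest $i$ with $y_i\neq x_i$. If $i=k$ we are done. Otherwise $y_{i+1}=x_{i+1}$. By the symmetry of $\Cut$, the point $x_i$ is a cut point of $x_{i+1}$, so $d(y_i,y_{i+1})<d(y_i,x_i)+d(x_i,y_{i+1})$. Hence the inequality above is strict. For (3), take the smallest $i$ with $y_i\neq x_i$. Then $y_i$ is between $y_{i-1}=x_{i-1}$ and $x_i\neq y_i$, so it is not a cut point of $y_{i-1}$.
\end{proof}

\begin{thm}\label{main}
For every $\Lambda>0$ there is $\delta>0$ such that, whenever $0<l<l'\leq\Lambda$ and $l'-l\leq\delta$,
\[
MH^{[l,l')}_n(M)\cong\bigoplus_{k\geq1}H_c^{(m+1)k+m-n}\big(\Cut_k^{[l,l')};\Ocal\big).
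\]
\end{thm}

\begin{proof}
The columns $E^1_{k,*}$ with $k\iota_M\geq\Lambda$ vanish. Fix one of the finitely many remaining $k\geq1$, and write $Z=\Cut_k$. We find $\delta>0$ and, for windows of width at most $\delta$, a homomorphism which represents each element of $E^1_{k,j}$ by the class of a total cycle lying in the $k$-th column. Once this is done for all $k$ with a common $\delta$, all differentials vanish and the filtration of the abutment splits. The theorem then follows from Proposition \ref{ss}.

{\it Step 1: the choice of $\delta$.} For $x\in Z$ we have $|\partial_ix|<|x|$ for all $0\leq i\leq k$. This is clear for $i=0,k$. For the other $i$ it holds because $x_i$ is a cut point of $x_{i-1}$ and $x_{i+1}\neq x_i$. By compactness there is $\rho>0$ such that $Z$ lies in the open set
\[
W=\{x\in M^{k+1}\mid |\partial_ix|<|x|-\rho\text{ for all }i\}.
\]
Choose $0<\tau<\iota_M$ and an open neighborhood $V$ of $Z$ such that, for $x\in V$, every step of $x$ is longer than $\tau$ and every retreat of $x$ of size at most $\tau$ lies in $W$.

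The pairs $(x,y)$ in which $y$ is a retreat of $x$ of size exactly $\tau$ form a compact set. By Lemma \ref{retreat} (2), the function $|x|-|y|$ is positive on the part where $x\in Z$. Hence, after shrinking $V$, there is $0<\delta\leq\rho$ such that
\[
|y|\leq|x|-\delta\quad\text{for every }x\in V\text{ and every retreat }y\text{ of }x\text{ of size }\tau.\tag{$*$}
\]

{\it Step 2: reduction to $W$.} Let $l'-l\leq\delta$, and put
\[
B=A^{l'}_k,\qquad B_0=A^l_k,\qquad B_*=B_0\cup(B\setminus Z).
\]
Every face map sends $W\cap B$ into $A^l_{k-1}$. So the image of $C_*(W\cap B,W\cap B_0)\to C_{k,*}$ is killed by the differential in the $k$-direction, and this map is a chain map to the total complex. On the first page it induces the natural map
\[
p\colon H_j(W\cap B,W\cap B_0)\longrightarrow H_j(B,B_*)\cong E^1_{k,j}.
\]
It remains to construct a homomorphism which is a right inverse of $p$.

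{\it Step 3: the right inverse.} Let $u_i(x)$ be the distance in $M\times M$ from the $i$-th step of $x$ to $\Cut$. Put $u=\max_iu_i$, so that $Z=\{u=0\}$. For $\eta>0$, $s\in[0,1]$ and $x\in V$, let $h^\eta_s(x)$ be the following retreat $y$ of $x$. If $u_i(x)=0$, then $y_i=x_i$. Otherwise $y_i$ is the point of the unique minimal geodesic from $x_{i-1}$ to $x_i$ with
\[
d(y_i,x_i)=\frac{s\,\tau\,u_i(x)}{\max(u(x),\eta)}.
\]
The point $y_i$ depends continuously on $(\eta,s,x)$. Where $u_i>0$ this follows from Proposition \ref{cutfacts} (3), and where $u_i=0$ it follows from $d(y_i,x_i)\leq\tau u_i(x)/\eta$.

Put $B_\eta=B_0\cup\{x\in B\mid u(x)>\eta\}$. If $u(x)>\eta$, then $h^\eta_1(x)$ has size $\tau$. By $(*)$ and Lemma \ref{retreat} (1), we obtain a map of pairs
\[
h^\eta_1\colon(V\cap B,V\cap B_\eta)\longrightarrow(W\cap B,W\cap B_0).
\]
For $\eta'<\eta$, the maps $h^t_1$ with $\eta'\leq t\leq\eta$ form a homotopy of such maps on the pair $(V\cap B,V\cap B_\eta)$. The open sets $B_\eta$ increase to $B_*$ as $\eta\to0$. Passing to the colimit and using excision, we get a homomorphism
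\[
h\colon H_j(B,B_*)\cong H_j(V\cap B,V\cap B_*)\longrightarrow H_j(W\cap B,W\cap B_0).
\]
By Lemma \ref{retreat} (1) and (3), a retreat of a point of $B$ lies in $B$, and a retreat of a point of $B_*$ lies in $B_*$. So $s\mapsto h^\eta_s$ is a homotopy from the inclusion to $h_1^\eta$ through maps of pairs into $(B,B_*)$. Therefore $p\circ h$ is the identity.
\end{proof}

\begin{cor}\label{range}
For any $0<l<l'$, the group $MH^{[l,l')}_n(M)$ vanishes unless some integer $k\geq1$ satisfies
\[
k\iota_M<l',\qquad l\leq k\,\diam M,\qquad 2k\leq n\leq(m+1)k+m.
\]
\end{cor}

\begin{proof}
The first two inequalities are necessary for $\Cut_k^{[l,l')}$ to be non-empty. The fibers of the projection $\Cut_k\to\Cut_{k-1}$, where $\Cut_0=M$, are cut loci of points. They are nowhere dense in $M$, so they have covering dimension at most $m-1$. Hence $\dim\Cut_k\leq m+k(m-1)$ by \cite{HuW} Theorems IV.3 and VI.7. Thus $E^1_{k,j}=0$ unless $k\leq j\leq m(k+1)$.
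\end{proof}

For $\mathbb{RP}^m$, the space $\Cut_k$ is a closed manifold of dimension $m+k(m-1)$ on which the length is constant. So both bounds on $n$ are attained with $\Zbb/2$ coefficients.

\begin{cor}\label{growth}
Take coefficients in a field, and let $b=\dim H_*(M)$. For $\Lambda>\iota_M$, every sufficiently fine subdivision $\iota_M=l_0<\dots<l_p=\Lambda$ satisfies
\[
\sum_{i=1}^p\dim MH_*^{[l_{i-1},l_i)}(M)\ \geq\sum_{1\leq k<\Lambda/\diam M}b(b-1)^k.
\]
Equality holds for Blaschke manifolds.
\end{cor}

\begin{proof}
Let $k\,\diam M<\Lambda$. The sets $\Cut_k^{[l_{i-1},l_i)}$ are the strata of a filtration of $\Cut_k$ by open subsets. By the long exact sequences of $H_c^*$, the sum of their total Betti numbers is at least $c_k=\dim H^*_c(\Cut_k;\Ocal)$. For a Blaschke manifold only one stratum is non-empty, and the larger $k$ contribute nothing. By Theorem \ref{main}, it remains to compute $c_k$.

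By Lemma \ref{collapse} and duality, $c_k=\dim H_*(S^\infty_k,L^\infty_k)$. This is the dimension of the $k$-th normalized term of the simplicial vector space $k\mapsto H_*(M^{k+1})$. The Dold--Kan decomposition gives $b^{k+1}=\sum_j\binom kjc_j$ with $c_0=b$, so $c_k=b(b-1)^k$.
\end{proof}

In particular, the total rank grows at least exponentially with $\Lambda$ as soon as $b\geq3$.

\begin{ex}
Let $T=\mathbb{R}^2/\Zbb^2$ be the square torus. The cut locus $C$ of the origin consists of a vertex at distance $1/\sqrt2$ and two open edges, on which the distance is $\sqrt{1/4+s^2}$ for $|s|<1/2$. Taking differences of consecutive points gives $\Cut_k\cong T\times C^k$.

On a cell of $C^k$ with $a$ edge factors and $b$ vertex factors, the length is convex with minimum $a/2+b/\sqrt2$. Its strict sublevel sets are empty or open $a$-cells. So the cell contributes one generator of $H^a_c$ if this minimum lies in the window, and nothing otherwise. The minimum determines $a$ and $b$. Hence for $l=a/2+b/\sqrt2>0$ and small $\epsilon$,
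\[
MH^{[l,l+\epsilon)}_n(T)\cong H_{n-2a-3b}(T)^{\oplus\,2^a\binom{a+b}{a}},
\]
and the groups vanish for windows containing no number of this form.
\end{ex}

\begin{rem}
If the metric is real analytic, then $d$ is subanalytic (\cite{T}), and hence so is $\Cut_k$. The triangulation theorem and Proposition \ref{ss} then show that $MH_*^{[l,l')}(M)$ is finitely generated for every bounded window.
\end{rem}

\section{Closed geodesics and geodesic nets represent the non-trivial classes}

We now locate the lengths at which the nerve changes.

\begin{df}\label{bal}
Let $x$ be a proper $k$-chain of $M$ with $k\geq1$. For each $i$, choose finitely many unit speed minimal geodesics from $x_{i-1}$ to $x_i$, with positive weights of sum $1$. Let $a_i\in T_{x_{i-1}}M$ and $b_i\in T_{x_i}M$ be the weighted sums of their initial and final velocities. The chain is {\it balanced} if the choices can be made so that
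\[
a_1=0,\qquad b_i=a_{i+1}\quad(1\leq i<k),\qquad b_k=0.
\]
\end{df}

Thus the weighted geodesics form a stationary net. If $k=1$ and two geodesics are used, the net is a smooth closed geodesic.

\begin{thm}\label{morse}
If no balanced chain has length in $[l,l')$, then $N^l(M)\to N^{l'}(M)$ is a homotopy equivalence.
\end{thm}

\begin{proof}
By Propositions \ref{model} and \ref{simp} (2), it suffices to show that each $A^l_k\to A^{l'}_k$ is a weak equivalence.

For $x\neq y$, let $K(x,y)\subset T_xM\times T_yM$ be the convex hull of the pairs $(-a,b)$, where $a$ and $b$ are the initial and final velocities of a unit speed minimal geodesic from $x$ to $y$. Put $K(x,x)=\{(-v,v)\mid|v|\leq1\}$. These compact convex sets are uniformly bounded and have closed graph. For a chain $x$, let $K(x)\subset T_xM^{k+1}$ be the sum of the sets $K(x_{i-1},x_i)$. By the first variation formula, the upper right derivative of the length along a curve with velocity $\xi$ at $x$ is at most
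\[
\phi(x,\xi)=\max_{p\in K(x)}\langle p,\xi\rangle.
\]
The function $\phi$ is upper semicontinuous, and it is sublinear in $\xi$.

Suppose that $0\in K(x)$ and $|x|>0$. Writing the $i$-th summand as $(-a_i,b_i)$, we obtain the equations of Definition \ref{bal}, with $a_i=b_i$ whenever $x_{i-1}=x_i$. Deleting repeated points then gives a balanced chain of length $|x|$.

Fix $l<l''<l'$. It follows that $0\notin K(x)$ on the compact set $\{l\leq|x|\leq l''\}$, and hence on $Q=\{l-\eta\leq|x|\leq l''\}$ for some $\eta>0$. By convex separation and semicontinuity, each point of $Q$ has a neighborhood with a smooth vector field satisfying $\phi<-1$. A partition of unity gives a smooth vector field on $M^{k+1}$ with $\phi\leq0$ everywhere and $\phi\leq-1$ on $Q$. Its flow does not increase length, and it carries $A^{l''}_k$ into $A^l_k$ in finite time. So $A^l_k\to A^{l''}_k$ is a homotopy equivalence. Now let $l''\to l'$.
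\end{proof}

In degree two, only closed geodesics occur.

\begin{thm}\label{two}
If $MH^{[l,l')}_2(M)\neq0$, then $M$ contains a geodesic circle of length $2r$ for some $r\in[l,l')$.
\end{thm}

\begin{proof}
Write $A=A^l_1$ and $A'=A^{l'}_1$. Both contain the diagonal and are path connected. By the proof of Corollary \ref{range}, the only term of total degree two in Proposition \ref{ss} is $E^1_{1,1}=H_1(A',A)$. Since $H_0(A',A)=0$, the group $G=H_1(A',A;\Zbb)$ is non-zero.

A {\it bigon} is a pair $(\alpha,\beta)$ of paths $[0,1]\to M$ of length $<l'$, with the same initial point and the same final point. Its {\it size} is the larger of the two lengths. Put $\hat\alpha(t)=(\alpha(0),\alpha(t))\in A'$, and let $[\alpha,\beta]\in G$ be the class of the cycle $\hat\alpha-\hat\beta$. This class is invariant under reparametrization, vanishes if the size is $<l$, and satisfies $[\alpha,\beta]=[\alpha,\sigma]+[\sigma,\beta]$. It is also locally constant in the uniform topology, since nearby loops in the manifold $A'$ are freely homotopic.

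We claim that these classes generate $G$. The group $G$ is generated by loops $c(s)=(a(s),b(s))$ in $A'$. Fix $t$ and a minimal geodesic from $a(t)$ to $b(t)$. For $s$ near $t$, extend it at both ends by short geodesics to a path $\sigma_s$ from $a(s)$ to $b(s)$ of length $<l'$, depending continuously on $s$. The square $(s,v)\mapsto\hat\sigma_s(v)$ shows that $c|_{[s_0,s_1]}$ is homologous to $\hat\sigma_{s_1}-\hat\sigma_{s_0}$ modulo the diagonal. Subdivide $c$ into such pieces, and group the two terms at each subdivision point. This writes the class of $c$ as a sum of classes of bigons.

Let $r\in[l,l')$ be the infimum of the sizes of bigons with non-zero class. It is attained, by the Arzel\`a--Ascoli theorem and local constancy. We claim that the end points of any bigon $(\alpha,\beta)$ of size $r$ and non-zero class are at distance $r$. Otherwise they are joined by a path $\sigma$ of length $<r$, and we may assume $[\alpha,\sigma]\neq0$. Then $\alpha$ has length $r$. Slide the final point slightly backwards along $\alpha$, shortening $\alpha$ and extending $\sigma$. The class is unchanged and the size becomes $<r$, a contradiction.

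So a minimizing bigon consists of two minimal geodesics of length $r$. They form a closed unit speed curve $c\colon\mathbb{R}/2r\Zbb\to M$. The two arcs from $c(t)$ to $c(t+r)$ form a continuous family of bigons of size $r$, all with the same non-zero class. By the last claim, $d(c(t),c(t+r))=r$ for all $t$. Hence $c$ is an isometric embedding.
\end{proof}

\begin{df}
A geodesic circle is {\it regular} if it has no non-zero periodic normal Jacobi field, and each pair of its antipodal points is joined by no minimal geodesics other than its two halves and is not conjugate along them.
\end{df}

The next theorem says that such a circle contributes what it does in the Morse theory of the free loop space, shifted up by two.

\begin{thm}\label{index}
Let $c$ be a regular geodesic circle of length $2r$ and Morse index $\nu$. For all small $\epsilon>0$, the group $MH_n^{[r-\epsilon,r+\epsilon)}(M;\Zbb/2)$ has $H_{n-2-\nu}(\mathbb{S}^1;\Zbb/2)$ as a direct summand.
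\end{thm}

\begin{proof}
Let $C\subset M\times M$ be the circle of pairs $(c(t),c(t+r))$. Near $C$ we have $d=\min(f,g)$, where $f$ and $g$ are the lengths of the geodesics close to the two halves. These functions are smooth. By Proposition \ref{cutfacts} (2), $\Cut$ coincides near $C$ with $\{f=g\}$. This is a hypersurface, because sliding the second point along $c$ changes $f-g$ at rate $2$. On it we have $d=(f+g)/2$.

The function $f+g$ is critical at the pairs near $C$ lying on $c$. So the two sliding directions are in the kernel of its Hessian. On directions normal to $c$, the Hessian is the index form of $c$ restricted to normal Jacobi fields broken at the two points. These fields are the orthogonal complement, for the index form, of the normal fields vanishing at both points. On the latter the form is positive definite, since the halves are minimal and without conjugate points. Hence the Hessian on normal directions is non-degenerate of index $\nu$. The hypersurface is transverse to a sliding direction, so $C$ is a non-degenerate critical circle of $d|_{\Cut}$ of index $\nu$.

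By the Morse--Bott lemma, a neighborhood of $C$ in $\Cut$ is a neighborhood of the zero section of a bundle $E_-\oplus E_+$ over $C$, where $E_-$ has rank $\nu$ and $d=r-|v_-|^2+|v_+|^2$. Take a small $b>0$ and $0<\epsilon<b^2$. Put $O=\{|v_-|<b,\ |v_+|<2b\}$ and $P=\Cut_1^{[r-\epsilon,r+\epsilon)}$. The set
\[
P\cap\partial O=\{|v_-|=b,\ b^2-\epsilon\leq|v_+|^2<b^2+\epsilon\}
\]
is the product of a compact space and a half-open interval, so its $H_c^*$ vanishes. Thus the composite $H_c^*(P\cap O)\to H_c^*(P)\to H_c^*(P\cap\overline O)$ is an isomorphism, and $H_c^*(P\cap O)$ is a direct summand of $H_c^*(P)$. Duality in the $(2m-1)$-manifold $O\cap\{d<r+\epsilon\}$ gives
\[
H_c^{2m+1-n}(P\cap O)\cong H_{n-2}\big(O\cap\{d<r+\epsilon\},\,O\cap\{d<r-\epsilon\}\big).
\]
Shrinking $v_+$ to zero and applying the Thom isomorphism for $E_-$, we identify this group with $H_{n-2-\nu}(C)$. The summand $k=1$ of Theorem \ref{main} finishes the proof.
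\end{proof}

We end with a blurred version of the $\CAT(\kappa)$ criterion in \cite{A1}.

\begin{cor}
Let $M$ have sectional curvature $\leq\kappa$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is $\CAT(\kappa)$.
\item[(ii)] $MH_2^{[l,l')}(M;\Zbb/2)=0$ for all $0<l<l'\leq D_\kappa$.
\end{itemize}
If they fail, then $\iota_M$ is the largest $r$ such that the inclusions among the nerves $N^l(M)$ with $l\leq r$ are homotopy equivalences.
\end{cor}

\begin{proof}
Corollary \ref{catvanish} shows that (i) implies (ii). If (i) fails, then $\iota_M<D_\kappa$ by \cite{BH} Proposition II.4.16. By Rauch's theorem, there are no conjugate points along geodesics of length $\iota_M$. By Proposition \ref{cutfacts} (4) and the first paragraph of the previous proof, $\Cut$ is a hypersurface near each of its points with $d=\iota_M$. So for small $\epsilon$, the set $\Cut_1^{[\iota_M,\iota_M+\epsilon)}$ is a non-empty manifold of dimension $2m-1$, and its top compactly supported cohomology mod $2$ is non-zero. Theorem \ref{main} gives $MH_2^{[\iota_M,\iota_M+\epsilon)}(M;\Zbb/2)\neq0$, so (ii) fails. The last statement follows from this and Theorem \ref{join} (1).
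\end{proof}

\end{document}
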